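\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dA}{\dim_{\mathrm{A}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title[Sharp Embedding Theorems for Homogeneous Fractals]{Sharp Bilipschitz Embedding Theorems for Homogeneous Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the sufficient condition in the embedding theorem of L\"u, Lou, Wen and Xi by necessary and sufficient ones. A compact metric space embeds into every Ahlfors--David $s$-regular set if and only if it is uniformly disconnected and has Assouad dimension less than $s$. A complete doubling space contains a copy of every uniformly disconnected $s$-regular set if and only if it contains a regular set of larger dimension. Both results hold for all gauges of homogeneous sets. We also decide when one separated Moran set embeds into another, compute how much of one homogeneous set embeds into another, and find the optimal order of the bilipschitz constant for ultrametric spaces.
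\end{abstract}
\maketitle

\section{Introduction}

A map $f$ between metric spaces is \emph{$L$-bilipschitz} if $d(x,y)/L\le d(fx,fy)\le Ld(x,y)$ for all $x,y$. We write $A\hookrightarrow B$ if such a map $A\to B$ exists for some $L$. A compact space is \emph{uniformly disconnected} exactly when it is bilipschitz equivalent to an ultrametric space \cite[Proposition 15.7]{DS}, and we use the notion only in this form. Mattila and Saaranen \cite{MS} showed that an Ahlfors--David $s$-regular set embeds into every $t$-regular set with $t>s$ when $s<1$. Their argument needs only that the first set be uniformly disconnected. L\"u, Lou, Wen and Xi \cite{LLWX} extended this to \emph{homogeneous} sets, which we describe through their gauges.

Balls are closed, $|A|$ is the diameter of $A$, and $N(E,r)$ is the least number of $r$-balls covering $E$. The sign $\asymp$ means equality up to bounded factors.

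\begin{definition}
A \textbf{gauge} is a non-decreasing function $h\colon(0,\infty)\to(0,\infty)$ such that, for some $0<a\le b$ and $C\ge1$,
\begin{equation}\label{gauge}
C^{-1}(R/r)^a\le h(R)/h(r)\le C(R/r)^b\qquad(0<r\le R).
\end{equation}
A compact metric space $A$ with $|A|>0$ is \textbf{$h$-regular} if it carries a Borel measure $\mu$ with $\mu(B(x,r))\asymp h(r)$ for $x\in A$ and $0<r\le|A|$. If $h(r)=r^s$, we say that $A$ is $s$-regular.
\end{definition}

\begin{remark}
The homogeneous sets of \cite{LLWX} are precisely the spaces that are $h$-regular for some gauge: take $h(r)=\mu(B(x^*,r))$ for a fixed $x^*$ and $r\le|A|$, and extend $h$ linearly. The function $\alpha_A(r)$ of \cite{LLWX} may be taken to be $\log h(r)/\log r$.
\end{remark}

Let $A$ be $g$-regular and $B$ be $h$-regular. The hypothesis of the embedding theorem \cite[Theorem 2]{LLWX} is that, for some $r_0<1$,
\[
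\sup_{r'<r_0r<r<r_0}\left|\frac{\alpha_A(r)\log r-\alpha_A(r')\log r'}{\alpha_B(r)\log r-\alpha_B(r')\log r'}\right|<1 .
\]
By \eqref{gauge}, this says that there are $\theta<1$ and $C$ with
\begin{equation}\label{gap}
g(R)/g(r)\le C\big(h(R)/h(r)\big)^\theta\qquad(0<r<R\le1).
\end{equation}
That theorem has two conclusions. First, $A$ can be approximated by homogeneous subsets that embed into $B$. Second, $A\hookrightarrow B$ if $A$ is uniformly disconnected. In the other direction, \cite[Lemma 1]{LLWX} shows that $A\hookrightarrow B$ implies
\begin{equation}\label{nec}
g(R)/g(r)\le C\,h(R)/h(r)\qquad(0<r<R\le1).
\end{equation}
Recently Eriksson-Bique and Garg \cite[Theorem 1.3]{EG} removed regularity from the theorem of Mattila and Saaranen: a bounded ultrametric space embeds into a complete space whenever the Assouad dimension of the first is less than the lower dimension of the second.

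All these embedding theorems assume a strict gap, and they leave the following questions.
\begin{itemize}
\item Is the gap \textbf{necessary}? Which spaces embed into all $h$-regular sets, and which spaces contain all uniformly disconnected ones?
\item What decides whether $A\hookrightarrow B$ for two given \textbf{Moran sets}, when \eqref{nec} holds but \eqref{gap} fails?
\item \textbf{How large} can a homogeneous subset of $A$ be if it embeds into $B$?
\item How fast must the \textbf{bilipschitz constant} grow as the gap closes?
\end{itemize}

\subsection{Embedding theorems}

For a compact space $A$, let $\dA^hA$ be the infimum of all $\theta\ge0$ for which there is $C$ with
\[
N(B(x,R),r)\le C\big(h(R)/h(r)\big)^\theta\qquad(x\in A,\ 0<r<R).
\]
For $h(r)=r^s$ this is $(\dA A)/s$, where $\dA$ is the Assouad dimension.

For $p\in\{2,3\}$ choose $\rho_k\downarrow0$ with $h(\rho_k)\asymp p^{-k}$. Let $\Sigma_p^h$ be $\{1,\dots,p\}^{\mathbb N}$ with the metric $\rho_{|x\wedge y|}$, where $x\wedge y$ is the longest common prefix of $x$ and $y$. This space is $h$-regular, and up to bilipschitz equivalence it does not depend on the choice of $\rho_k$.

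\begin{theorem}\label{T:source}
Let $h$ be a gauge and $A$ a compact metric space. The following are equivalent:
\begin{enumerate}
\item $A\hookrightarrow B$ for every $h$-regular space $B$;
\item $A\hookrightarrow\Sigma_2^h$ and $A\hookrightarrow\Sigma_3^h$;
\item $A$ is uniformly disconnected and $\dA^hA<1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:target}
Let $h$ be a gauge and $B$ a complete doubling metric space. The following are equivalent:
\begin{enumerate}
\item $A\hookrightarrow B$ for every uniformly disconnected $h$-regular space $A$;
\item $B$ contains an $h^\theta$-regular subset for some $\theta>1$.
\end{enumerate}
\end{theorem}

No homogeneity is assumed of $A$ in Theorem \ref{T:source} or of $B$ in Theorem \ref{T:target}. The sufficiency of the last condition in each theorem comes from the known construction of \cite{MS,LLWX,EG}. The new content is its necessity, already for $h(r)=r^s$.

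\begin{remark}
In Theorem \ref{T:source}, a single $h$-regular test space cannot suffice, since it embeds into itself. In Theorem \ref{T:target}, doubling cannot be dropped, even for compact $B$; see Example \ref{Ex}. For $h(r)=r^s$, condition (2) of Theorem \ref{T:target} says that the modified lower dimension of $B$ (see \cite{Fr}) exceeds $s$.
\end{remark}

\begin{remark}
The earlier obstructions closest to Theorem \ref{T:source} concern special spaces. Luosto \cite{Lu} proved that uniformly disconnected subsets of $\mathbb R^n$ have Assouad dimension less than $n$. Falconer and Marsh \cite{FM} showed that binary and ternary Cantor sets of the same dimension are not bilipschitz equivalent, and Llorente and Mattila \cite{LM} studied bilipschitz maps between subsets of positive measure of self-conformal sets. Theorem \ref{T:target} rules out a universal $s$-regular set; a non-universality theorem for geodesic trees is proved in \cite{EG} by a different method.
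\end{remark}

For homogeneous sets we obtain a converse of the embedding theorem in which either of the two spaces is prescribed.

\begin{corollary}\label{C}
Let $A$ be $g$-regular and uniformly disconnected, and let $B$ be $h$-regular. The following are equivalent:
\begin{enumerate}
\item \eqref{gap} holds for some $\theta<1$;
\item $A$ embeds into every $h$-regular space;
\item every uniformly disconnected $g$-regular space embeds into $B$.
\end{enumerate}
Moreover, $A$ embeds into some $h$-regular space if and only if \eqref{nec} holds.
\end{corollary}

This determines everything that $\alpha_A$ and $\alpha_B$ can say about the relation $A\hookrightarrow B$ for uniformly disconnected $A$. It always holds under \eqref{gap}, it never holds if \eqref{nec} fails, and in every other case both outcomes occur.

\subsection{Results on Moran sets}

For Moran sets the intermediate case can be decided. Let $E\in\mathcal M(J,\{n_k\},\{c_k\})$ be a Moran set as in \cite{LLWX}. Thus each basic set of order $k-1$ contains $n_k\ge2$ similar copies of itself with ratio $c_k$, and $\inf_kc_k>0$. We call $E$ \emph{separated} if these copies are at mutual distances at least $c\,c_1\cdots c_k$, for a fixed $c>0$. Put
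\[
N_E(r)=n_1\cdots n_k,\quad\text{where $k\ge0$ is least with }c_1\cdots c_k\le r .
\]
Given two Moran sets $E,F$ and $\lambda>1$, define the integers
\[
w_i=\frac{N_E(\lambda^{-i-1})}{N_E(\lambda^{1-i})}\ \ (i\ge0\text{ even}),\qquad
w_i=\frac{N_F(\lambda^{-i-1})}{N_F(\lambda^{1-i})}\ \ (i\ge1\text{ odd}).
\]
Consider the following recursion, which is stopped if it reaches $0$:
\begin{equation}\label{rec}
z_0=1,\qquad z_{i+1}=\begin{cases}\lceil w_i/z_i\rceil&\text{if $i$ is even},\\ \lfloor w_i/z_i\rfloor&\text{if $i$ is odd}.\end{cases}
\end{equation}

\begin{theorem}\label{T:Moran}
Let $E$ and $F$ be separated Moran sets. Then $E\hookrightarrow F$ if and only if, for some $\lambda>1$, the sequence \eqref{rec} never reaches $0$.
\end{theorem}

\begin{remark}
We do not obtain such a criterion for an arbitrary pair of homogeneous sets. Two strongly separated self-similar sets of equal dimension embed into one another only if they are bilipschitz equivalent \cite{DWXX}. A general criterion would therefore include their classification, for which see \cite{XX} in the commensurable case.
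\end{remark}

\subsection{Approximation theorem}

Following \cite{LLWX}, let
\[
\chi(A',A)=\limsup_{r\to0}\big|\log(\alpha_{A'}(r)/\alpha_A(r))\big|,
\]
and let $d_H$ be the Hausdorff distance. For gauges $g,h$ and $0<\eta<1$ put
\[
S_k(\eta)=\sum_{i=1}^k\log\min\Big\{\frac{g(\eta^{i-1})}{g(\eta^i)},\frac{h(\eta^{i-1})}{h(\eta^i)}\Big\},\qquad
\Theta(\eta)=\liminf_{k\to\infty}\frac{S_k(\eta)}{-\log g(\eta^k)} .
\]

\begin{theorem}\label{T:approx}
Let $A$ be $g$-regular and $B$ be $h$-regular. Then $\Theta=\lim_{\eta\to0}\Theta(\eta)$ exists, and for every $\delta>0$,
\[
\inf\{\chi(A',A):\ A'\subset A\text{ homogeneous},\ d_H(A',A)<\delta,\ A'\hookrightarrow B\}=-\log\Theta .
\]
\end{theorem}

The first conclusion of \cite[Theorem 2]{LLWX} is that this infimum vanishes for all $\delta$. So it holds if and only if $\Theta=1$. This condition follows from \eqref{nec} alone, and it allows \eqref{nec} to fail on a sparse set of scales.

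\subsection{Bilipschitz constants}

The proof in \cite{MS} gives a bilipschitz constant that is exponential in $1/(t-s)$. For ultrametric spaces the true order is a power.

\begin{theorem}\label{T:const}
Let $0<s<t$ and $C\ge1$. Let $A,B$ be compact ultrametric spaces of diameter at most $1$. Suppose that $N(B(x,R),r)\le C(R/r)^s$ for $x\in A$ and $0<r<R$, and that $B$ carries a probability measure $\nu$ with $C^{-1}r^t\le\nu(B(y,r))\le Cr^t$ for $y\in B$ and $0<r\le1$. Then there is an $L$-bilipschitz map $A\to B$ with
\[
L^t\le1536\,C^3\,\frac{t}{t-s}.
\]
Conversely, there is such a pair, with $C=3$ and $A$ $s$-regular, for which every $L$-bilipschitz map $A\to B$ satisfies $L^t\ge s/(216(t-s))$.
\end{theorem}

\begin{remark}
Regular sets of dimension at most $t<1$ are uniformly disconnected, with constants depending only on $t$ and the regularity constant \cite{MS}. So for fixed $t<1$ the optimal constant in the theorem of Mattila and Saaranen has order $(t-s)^{-1/t}$ as $s\uparrow t$. For $t\ge1$ and targets that are not uniformly disconnected, we do not determine the order. For the related problem of finding nearly ultrametric subsets, see \cite{Me}.
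\end{remark}

Section 2 collects the basic constructions. In Section 3 we attach a sequence of integers to each embedding and deduce Theorems \ref{T:source} and \ref{T:Moran}. Section 4 proves Theorem \ref{T:target} and Corollary \ref{C} by means of random trees. Theorems \ref{T:approx} and \ref{T:const} are proved in Sections 5 and 6.

\section{Gauges and tree spaces}

\subsection{Cantor subsets}

Let $X$ be $h$-regular, $x\in X$ and $0<r\le R\le1$. Comparing measures gives
\begin{equation}\label{count}
N(B(x,R),r)\asymp h(R)/h(r).
\end{equation}
A maximal separated set is the set of centres of a cover. Hence there is $c=c(X)\in(0,1]$ such that
\begin{equation}\label{sep}
B(x,R)\text{ contains at least $c\,h(R)/h(r)$ points at mutual distances }\ge6r .
\end{equation}

For a rooted tree $T$ without leaves, $\partial T$ is the set of infinite branches. The last common vertex of two branches is $x\wedge y$, and $|v|$ is the level of a vertex $v$.

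\begin{lemma}\label{L:Cantor}
Let $Y$ be complete, $K>0$ and $0<\eta\le1/2$. Suppose that points $y_v\in Y$, $v\in T$, satisfy
\[
d(y_v,y_{v'})\le K\eta^{|v|},\qquad d(y_{v'},y_{v''})\ge6K\eta^{|v|+1}
\]
for every child $v'$ of $v$ and every other child $v''$ of $v$. Then $\partial T$, with the metric $\eta^{|x\wedge y|}$, embeds into the ball of radius $2K$ about the point assigned to the root.
\end{lemma}

\begin{proof}
Along a branch $x$ the points $y_v$ converge to a point $fx$, and $d(y_v,fx)\le2K\eta^{|v|}$. If $|x\wedge y|=k$, then $2K\eta^{k+1}\le d(fx,fy)\le4K\eta^k$.
\end{proof}

The next proposition is the argument of \cite{MS,LLWX,EG}, written for a gauge.

\begin{proposition}\label{P:suff}
If $A$ is compact and uniformly disconnected, $\dA^hA<1$, and $B$ is $h$-regular, then $A\hookrightarrow B$.
\end{proposition}

\begin{proof}
We may assume that $A$ is ultrametric and $|A|\le1$. Let $T$ be the tree whose vertices of level $k$ are the $\eta^k$-balls of $A$. Then $A$ is bilipschitz equivalent to $\partial T$ with the metric $\eta^{|x\wedge y|}$. Put $H_k=h(\eta^k)/h(\eta^{k+1})$. A vertex of level $k$ has at most $CH_k^\theta$ children, where $\theta<1$ and $C$ do not depend on $\eta$. By \eqref{gauge}, $CH_k^\theta\le c(B)H_k$ for all $k$ once $\eta$ is small. So \eqref{sep} supplies the points required in Lemma \ref{L:Cantor}, with $K=1$.
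\end{proof}

\subsection{Reduction to power gauges}

The following change of metric is in the spirit of \cite{MaS}.

\begin{lemma}\label{L:phi}
For every gauge $h$ there are $s>0$ and a concave homeomorphism $\varphi$ of $[0,\infty)$ with $\varphi^s\asymp h$.
\end{lemma}

\begin{proof}
Take $s=2b$, with $b$ as in \eqref{gauge}, and put
\[
\varphi(r)=\int_0^\infty\min(1,r/u)\,h(u)^{1/s}\,\frac{du}{u}.
\]
By \eqref{gauge}, the integrals over $(0,r)$ and over $(r,\infty)$ are both at most a constant times $h(r)^{1/s}$. The second is at least $h(r)^{1/s}$. Clearly $\varphi$ is concave and strictly increasing.
\end{proof}

For a metric space $X$ let $X^\varphi=(X,\varphi\circ d)$, which is again a metric space. By \eqref{gauge}, $r\asymp r'$ if and only if $\varphi(r)\asymp\varphi(r')$. So a map $X\to Y$ is bilipschitz if and only if it is bilipschitz as a map $X^\varphi\to Y^\varphi$. The spaces $X$ and $X^\varphi$ have the same balls, and they are simultaneously compact, complete or doubling. Further, $X$ is $h^\theta$-regular if and only if $X^\varphi$ is $s\theta$-regular, and $\dA X^\varphi=s\dA^hX$. Finally, every ultrametric space has the form $X^\varphi$ with $X$ ultrametric, and $(\Sigma_p^h)^\varphi$ is the space $\Sigma_p$ of the gauge $r^s$.

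Consequently, in proving the necessity parts of Theorems \ref{T:source} and \ref{T:target}, we may assume that $h(r)=r^s$.

\subsection{Trees with two or three children}

A \emph{$(2,3)$-tree} is a rooted tree $T$ in which every vertex has two or three children. Give the root mass $m=1$, and divide the mass of each vertex equally among its children. Let $[T]_s$ be $\partial T$ with the ultrametric $m(x\wedge y)^{1/s}$. For $r\le1$, the ball $B(x,r)$ consists of the branches through the first vertex $v$ of $x$ with $m(v)\le r^s$. This vertex has $m(v)>r^s/3$, so $[T]_s$ is $s$-regular.

For a finite or infinite word $\bw=p_1p_2\cdots$ in the letters $2,3$, let $T(\bw)$ be the tree whose vertices of level $k-1$ have $p_k$ children. For infinite $\bw$ and $0<r\le1$, the number $N_\bw(r)$ of $r$-balls of $[T(\bw)]_1$ is the first product $p_1\cdots p_k$, $k\ge0$, that is at least $1/r$. Thus
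\begin{equation}\label{Nw}
1/r\le N_\bw(r)<3/r,
\end{equation}
and each $R$-ball splits into $N_\bw(r)/N_\bw(R)$ balls of radius $r\le R$. For $p\in\{2,3\}$, we say that $\bw$ is \emph{$p$-adic on $[r,R]$} if this integer is a power of $p$. It is then $p$-adic on every subinterval.

We write $\bu(e)$ for the word of $e$ twos followed by $e$ threes, and $\bv(e)$ for the word of $e$ threes followed by $e$ twos.

\section{Interlacing partitions}

\subsection{The integers attached to an embedding}

Let $f\colon X\to Y$ be a $\lambda$-bilipschitz map between totally bounded ultrametric spaces, with $\lambda>1$, and let $r_i=r_0\lambda^{-i}$. Let $\mathcal P_i$ be the partition of $X$ into the classes of the equivalence relation
\[
d(x,y)\le r_i\ \ (i\text{ even}),\qquad d(fx,fy)\le r_i\ \ (i\text{ odd}).
\]
Since $f$ is $\lambda$-bilipschitz, $\mathcal P_{i+1}$ refines $\mathcal P_i$ for every $i$.

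\begin{lemma}\label{L:inter}
Let $X\neq\varnothing$ and $J\le\infty$. Suppose that for $0\le i\le J-2$ every member of $\mathcal P_i$ contains at least $w_i$ members of $\mathcal P_{i+2}$ if $i$ is even, and at most $w_i$ if $i$ is odd. Then there are positive integers $a_i$, with $a_0\le\#\mathcal P_1$, such that for these $i$
\[
a_ia_{i+1}\ge w_i\ \ (i\text{ even}),\qquad a_ia_{i+1}\le w_i\ \ (i\text{ odd}).
\]
\end{lemma}

\begin{proof}
The children of a member of $\mathcal P_i$ are the members of $\mathcal P_{i+1}$ contained in it. Choose $E_0\in\mathcal P_0$. Given $E_i$, let $a_i$ be its number of children. Let $E_{i+1}$ be a child of $E_i$ with the most children if $i$ is even, and with the fewest if $i$ is odd. Then $E_i$ has at most $a_ia_{i+1}$ grandchildren in the first case, and at least $a_ia_{i+1}$ in the second.
\end{proof}

\subsection{Embedding of Moran sets}

\begin{proof}[Proof of Theorem \ref{T:Moran}]
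By separation, $E$ is bilipschitz equivalent to $\prod_k\{1,\dots,n_k\}$ with the metric $c_1\cdots c_{|x\wedge y|}$. We replace $E$ by this space, and do the same for $F$. Each $R$-ball of $E$ then splits into $N_E(r)/N_E(R)$ balls of radius $r\le R$. Put $r_i=\lambda^{1-i}$.

Suppose that $f\colon E\to F$ is $\lambda$-bilipschitz. Lemma \ref{L:inter} applies with $J=\infty$ and with the numbers $w_i$ of the theorem. As $r_1=1$, we have $a_0=1$. We claim that $z_i\ge a_i$ for even $i$ and $1\le z_i\le a_i$ for odd $i$. This follows by induction: for even $i$ we get $1\le z_{i+1}\le\lceil w_i/a_i\rceil\le a_{i+1}$, and for odd $i$ we get $z_{i+1}\ge\lfloor w_i/a_i\rfloor\ge a_{i+1}$. So no $z_i$ is zero.

Conversely, suppose that all $z_i$ are positive. Grouping letters, write
\[
E=\prod_{i\text{ even}}\{1,\dots,w_i\},\qquad F=\prod_{i\text{ odd}}\{1,\dots,w_i\}.
\]
In either space, two points that first differ in coordinate $i$ have distance in $(r_{i+2},r_i]$. Let $Z=\prod_{i\ge0}\{1,\dots,z_i\}$. For even $i$ we have $w_i\le z_iz_{i+1}$, so coordinate $i$ of $E$ injects into the pair of coordinates $i,i+1$ of $Z$. For odd $i$ we have $z_iz_{i+1}\le w_i$, so the pair of coordinates $i,i+1$ of $Z$ injects into coordinate $i$ of $F$. Since $z_0=1$, these injections give a map $f\colon E\to Z\to F$.

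If $x,y$ first differ in coordinate $i$, then $fx,fy$ first differ in coordinate $i-1$ or $i+1$. Hence $r_{i+3}<d(fx,fy)\le r_{i-1}$, and $f$ is $\lambda^3$-bilipschitz.
\end{proof}

\subsection{Binary against ternary}

In the next proof a bounded product of rational numbers forces exact equalities. This is a finite form of the measure-linearity argument of Cooper and Pignataro \cite{CP}; see also \cite{FM}.

\begin{lemma}\label{L:por}
For every $L\ge1$ there is an integer $\tau\ge1$ with the following property. Let $0<R\le1$, and let $\bu$ be $2$-adic and $\bv$ be $3$-adic on $[2^{-\tau}R,R]$. If $X\subset[T(\bu)]_1$ admits an $L$-bilipschitz map into $[T(\bv)]_1$, then every $R$-ball of $[T(\bu)]_1$ contains a $2^{-\tau}R$-ball disjoint from $X$.
\end{lemma}

\begin{proof}
Let $\lambda\ge\max(L,2)$ be a power of $2$. Let $J=2l+1$, where $l$ will be chosen in terms of $\lambda$, and define $\tau$ by $2^\tau=\lambda^J$. Put $r_i=R\lambda^{-i}$.

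Suppose that $X$ meets every $r_J$-ball in some $R$-ball, and replace $X$ by its intersection with that ball. Lemma \ref{L:inter} applies with
\[
w_i=\frac{N_\bu(r_{i+2})}{N_\bu(r_i)}\ \ (i\text{ even}),\qquad w_i=\frac{N_\bv(r_{i+2})}{N_\bv(r_i)}\ \ (i\text{ odd}),\qquad0\le i<2l .
\]
By \eqref{Nw}, $1<w_i<3\lambda^2$. Also $a_0\le\#\mathcal P_2=w_0$.

Put $q_i=a_ia_{i+1}/w_i$ for even $i$ and $q_i=w_i/(a_ia_{i+1})$ for odd $i$. Then $q_i\ge1$ is a fraction with denominator at most $w_i$. So either $q_i=1$ or $q_i\ge1+1/(3\lambda^2)$. On the other hand, \eqref{Nw} gives
\[
\prod_{i=0}^{2l-1}q_i=\frac{a_0}{a_{2l}}\cdot\frac{N_\bv(r_{2l+1})/N_\bv(r_1)}{N_\bu(r_{2l})/N_\bu(r_0)}\le9a_0\le27\lambda^2 .
\]
Thus the number of indices with $q_i\ne1$ is bounded in terms of $\lambda$. If $l$ is large enough, there is an $i$ with $q_{i-1}=q_i=q_{i+1}=1$. Then $w_i=a_ia_{i+1}$ divides $w_{i-1}w_{i+1}=a_{i-1}a_ia_{i+1}a_{i+2}$. But $w_i>1$ is a power of one of the primes $2,3$, and $w_{i-1}w_{i+1}$ is a power of the other. This is a contradiction.
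\end{proof}

\begin{proof}[Proof of Theorem \ref{T:source}]
Proposition \ref{P:suff} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial.

Assume (2). Then $A$ is uniformly disconnected, since $\Sigma_2^h$ is ultrametric. For the dimension we may take $h(r)=r^s$, so that $\Sigma_p^h=[T(ppp\cdots)]_s$. Let $X$ be the image of $A$ in $\Sigma_2^h$. After raising the metrics to the power $s$, the set $X\subset[T(222\cdots)]_1$ admits a bilipschitz map into $[T(333\cdots)]_1$. By Lemma \ref{L:por}, within any $2^{-k}$-ball the set $X$ meets at most $(2^\tau-1)^j$ balls of radius $2^{-k-j\tau}$. Therefore
\[
\dA A\le s\,\frac{\log(2^\tau-1)}{\log2^\tau}<s.\qedhere
\]
\end{proof}

\section{Spaces containing all homogeneous sets of a given gauge}

\subsection{Proof of the theorem on targets}

An $h$-regular space $A$ has $\dA^{h^\theta}A=1/\theta$ by \eqref{count}. So (2)$\Rightarrow$(1) in Theorem \ref{T:target} follows from Proposition \ref{P:suff}.

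For the converse we embed a random tree whose first block has one of many types. A block can be placed in $B$ in only exponentially many ways, whatever the number of types. So for many types, half of its leaves must land at points from which the embedding continues with probability bounded below. By Lemma \ref{L:por}, different types use almost disjoint sets of such points. This makes $B$ branch faster than the tree.

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{T:target}]
We may assume that $h(r)=r^s$ and that $[T]_s\hookrightarrow B$ for every $(2,3)$-tree $T$. Fix $y_0\in B$.

\textbf{Step 1.} \emph{There is $L\ge1$ such that every $[T]_s$ admits an $L$-bilipschitz map into $B(y_0,L)$.}

Otherwise, for each $j\ge1$ choose a tree $T_j$ for which this fails with $L=j2^{j/s}$. Form a tree $T$ with a branch $v_0,v_1,\dots$ in which $v_{j-1}$ has two children, namely $v_j$ and the root of $T_j$. Then $[T]_s$ contains $[T_j]_s$ scaled by $2^{-j/s}$. For large $j$, an embedding of $[T]_s$ is $j$-bilipschitz and has image in $B(y_0,j)$. Its restriction contradicts the choice of $T_j$.

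\textbf{Step 2.} \emph{Constants and the random tree.}

For $r>0$ let $Y(r)$ be a maximal subset of $B$ with mutual distances greater than $r^{1/s}/(4L)$. Choose $\pi_r\colon B\to Y(r)$ with $d(y,\pi_ry)\le r^{1/s}/(4L)$. Since $B$ is doubling, there is an integer $D\ge2$ such that
\begin{equation}\label{D}
\#\big(Y(r')\cap B(y,12Lr^{1/s})\big)\le D\qquad(y\in B,\ r/3\le r'\le r).
\end{equation}
Let $\tau$ be given by Lemma \ref{L:por} for the constant $(2L)^{2s}$. Put
\[
p=D^{-8},\qquad H=8D,\qquad M=2H/p,\qquad e=j\tau,\qquad n=6^{eM},\qquad\eta=n^{-1/s},
\]
where the integer $j\ge1$ is so large that
\begin{equation}\label{j}
H^2(1-2^{-\tau})^j\le1\quad\text{and}\quad\eta\le1/2 .
\end{equation}

For a \emph{type} $\xi\in\{1,\dots,M\}$, let $\bw_\xi$ be the concatenation of $M$ words, of which the $\xi$-th is $\bv(e)$ and the others are $\bu(e)$. The finite tree $T(\bw_\xi)$ has $n$ leaves, each of mass $1/n$, and fewer than $2n$ vertices. We number its leaves $1,\dots,n$.

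Build a random $(2,3)$-tree $T_\omega$ as follows. Choose $\xi$ uniformly, take $T(\bw_\xi)$, and repeat independently at each leaf. Formally, $\omega$ is a family of independent uniform types indexed by the finite words over $\{1,\dots,n\}$. We write $\omega=(\xi,\omega_1,\dots,\omega_n)$, where the $\omega_i$ are independent copies of $\omega$ and are independent of $\xi$. Let $x_v$ be the leftmost branch through a vertex $v$, and let $o$ be the root.

Let $X_k(\omega)$ be $[T_\omega]_s$ with its metric multiplied by $\eta^k$, and let $Y_k=Y(n^{-k})$. For $y\in Y_k$, let $E_k(y)$ be the set of $\omega$ for which there is an $L$-bilipschitz map
\begin{equation}\label{f}
f\colon X_k(\omega)\to B\quad\text{with}\quad\pi_{n^{-k}}(fx_o)=y .
\end{equation}
Let $P_k(y)$ be the outer probability of $E_k(y)$. Call $y\in Y_k$ \emph{good at level $k$} if $P_k(y)\ge p$. By Step 1 and \eqref{D}, at most $D$ of the sets $E_0(y)$ cover the probability space. So there is a good point at level $0$.

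\textbf{Step 3.} \emph{Patterns.}

Fix $k$ and a point $y$ that is good at level $k$. A map $f$ as in \eqref{f}, with $\omega=(\xi,\omega_1,\dots,\omega_n)$, has the \emph{pattern}
\[
\gamma\colon\{1,\dots,n\}\to Y_{k+1},\qquad\gamma(i)=\pi_{n^{-k-1}}(fx_i).
\]
Let $\Gamma_\xi$ be the set of all patterns that arise for the type $\xi$. Distinct leaves satisfy $d(x_i,x_{i'})\ge\eta^{k+1}$, while $d(\gamma(i),fx_i)\le\eta^{k+1}/(4L)$. So every $\gamma\in\Gamma_\xi$ is $2L$-bilipschitz for the metric $\eta^km(i\wedge i')^{1/s}$ on the leaves. Its values lie in $B(y,2L\eta^k)$.

We claim that $\#\Gamma_\xi\le D^{2n}$. For a vertex $v$ of $T(\bw_\xi)$ put $r_v=n^{-k}m(v)$ and $y_v=\pi_{r_v}(fx_v)$. At the root this point is $y$, and at the leaves it gives the pattern. If $v'$ is a child of $v$, then $d(y_v,y_{v'})\le2Lr_v^{1/s}$. By \eqref{D}, there are at most $D$ choices for $y_{v'}$ once $y_v$ is known. The claim follows.

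The branches through the leaf $i$ form a copy of $X_{k+1}(\omega_i)$, so $\omega_i\in E_{k+1}(\gamma(i))$. Passing to measurable hulls and using independence, we obtain
\[
p\le P_k(y)\le\frac1M\sum_{\xi=1}^M\min\Big\{1,\ \sum_{\gamma\in\Gamma_\xi}\prod_{i=1}^nP_{k+1}(\gamma(i))\Big\}.
\]
Hence the minimum is at least $p/2$ for at least $pM/2=H$ types. Fix $H$ such types. For each of them there is $\gamma_\xi\in\Gamma_\xi$ with
\[
\prod_{i=1}^nP_{k+1}(\gamma_\xi(i))\ge\tfrac p2D^{-2n}\ge D^{-2n-9}>D^{-4n}=p^{n/2}.
\]
So at least $n/2$ of the $n$ distinct values of $\gamma_\xi$ are good at level $k+1$.

\textbf{Step 4.} \emph{Different types have almost disjoint patterns.}

Let $\xi\ne\xi'$ be two of the chosen types. Let $I$ be the set of leaves $i$ for which $\gamma_\xi(i)$ is a value of $\gamma_{\xi'}$. The map $\gamma_{\xi'}^{-1}\circ\gamma_\xi$ is $(2L)^{2s}$-bilipschitz on $I$ for the metrics $m(i\wedge i')$ of the two trees. Extend $\bw_\xi$ and $\bw_{\xi'}$ by $222\cdots$, and identify each leaf with the leftmost branch through it.

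Put $R=6^{-e(\xi'-1)}$. The $\xi'$-th block of $\bw_\xi$ is $\bu(e)$, and that of $\bw_{\xi'}$ is $\bv(e)$. So $\bw_\xi$ is $2$-adic and $\bw_{\xi'}$ is $3$-adic on $[2^{-e}R,R]$. Apply Lemma \ref{L:por} at the radii $2^{-l\tau}R$ for $0\le l<j$. It shows that $I$ meets at most a proportion $(1-2^{-\tau})^j$ of the balls of radius $2^{-e}R$. These balls contain equally many leaves, so \eqref{j} gives $\#I\le n/H^2$.

\textbf{Step 5.} \emph{A larger regular subset.}

By Steps 3 and 4, the ball $B(y,2L\eta^k)$ contains at least
\[
\frac{Hn}2-\binom H2\frac n{H^2}\ge2Dn
\]
points that are good at level $k+1$. By \eqref{D}, we can select $2n$ of them at mutual distances at least $12L\eta^{k+1}$.

Start from a good point at level $0$ and iterate. Lemma \ref{L:Cantor}, with $K=2L$, embeds $\{1,\dots,2n\}^{\mathbb N}$ with the metric $\eta^{|x\wedge y|}$ into $B$. The image is $s\theta$-regular with $\theta=\log(2n)/\log n>1$.
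\end{proof}

\subsection{Homogeneous sources and targets}

\begin{proof}[Proof of Corollary \ref{C}]
By \eqref{count}, condition (1) says that $\dA^hA'<1$ for one, and hence for every, $g$-regular space $A'$. So Theorem \ref{T:source} gives (1)$\Leftrightarrow$(2) and (1)$\Rightarrow$(3). Assume (3). The space $B$ is compact and doubling, so by Theorem \ref{T:target} it contains a $g^\theta$-regular set with $\theta>1$. Comparing covering numbers gives $(g(R)/g(r))^\theta\le Ch(R)/h(r)$, which is (1).

The necessity of \eqref{nec} in the last assertion also follows from \eqref{count}. Conversely, assume \eqref{nec} and put $G(r)=\sup_{r\le R\le1}g(R)/h(R)$. Then $G$ is non-increasing and $G\asymp g/h$ on $(0,1]$. Define bounded integers $n_k\ge1$ by
\[
\log_2(n_1\cdots n_k)=\big\lfloor\log_2\big(G(2^{-k})/G(1)\big)\big\rfloor .
\]
Let $Z=\prod_k\{1,\dots,n_k\}$, with the metric $2^{-|x\wedge y|}$ and the uniform measure. For $r\le1$, its $r$-balls have measure $\asymp h(r)/g(r)$. So $A\times Z$ with the maximum metric is $h$-regular, and it contains a copy of $A$.
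\end{proof}

The following example shows that Theorem \ref{T:target} fails without doubling.

\begin{example}\label{Ex}
Fix $s>0$ and put $b_j=\lfloor j2^{s(2j+1)}\rfloor$. Let $\mathcal S_j$ be the finite set of isomorphism classes of rooted trees with at most $b_j$ leaves, all at level $2j$. Build a tree $T$ with one vertex at level $1$. Each vertex of level $j^2$ has $j$ children for every $S\in\mathcal S_j$, and each of these children is the root of a copy of $S$. Let $B=\partial T$ with the metric $2^{-|x\wedge y|}$. This space is compact.

A ball of radius $2^{-j^2-1}$ is covered by $b_j$ balls of radius $2^{-(j+1)^2}$. So a $t$-regular subset of $B$ forces $2^{2jt}=O(b_j)$, that is, $t\le s$.

Now let $A$ be an $s$-regular ultrametric space with $|A|\le1$, and consider its tree of $2^{-k}$-balls. For large $j$, each vertex of level $j^2$ has at most $j$ children and at most $b_j$ descendants of level $(j+1)^2$. Also, for large $j$, the number $O(2^{sj^2})$ of these vertices is less than $b_1\cdots b_{j-1}$, and $T$ has at least $b_1\cdots b_{j-1}$ vertices of level $j^2$. So from some level on, the tree of $A$ embeds into $T$ with levels preserved. Hence $A\hookrightarrow B$.
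\end{example}

\section{Approximating by embeddable subsets}

\begin{proof}[Proof of Theorem \ref{T:approx}]
Let $\kappa$ be the infimum in the theorem. By \eqref{gauge} there is $a>0$ such that
\begin{equation}\label{glow}
-\log g(\eta^k)\ge ak\log(1/\eta)-O(1).
\end{equation}

\textbf{Step 1.} Let $A'$ be an admissible subset, with gauge $u$. Since $A'$ embeds into both $A$ and $B$, condition \eqref{nec} holds for the pairs $(u,g)$ and $(u,h)$. Hence
\[
\log\big(u(1)/u(\eta^k)\big)\le S_k(\eta)+C_1k,
\]
with $C_1$ independent of $\eta$ and $k$. By \eqref{glow},
\[
e^{-\chi(A',A)}\le\liminf_{r\to0}\frac{\alpha_{A'}(r)}{\alpha_A(r)}\le\Theta(\eta)+\frac{C_1}{a\log(1/\eta)} .
\]
Thus $e^{-\kappa}\le\liminf_{\eta\to0}\Theta(\eta)$.

\textbf{Step 2.} Let $c=\min(c(A),c(B))$, with the constants of \eqref{sep}. For small $\eta$ the integers
\[
n_i=\Big\lfloor c\min\Big\{\frac{g(\eta^{i-1})}{g(\eta^i)},\frac{h(\eta^{i-1})}{h(\eta^i)}\Big\}\Big\rfloor
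\]
are bounded and at least $2$. The space $Z=\prod_i\{1,\dots,n_i\}$ with the metric $\eta^{|x\wedge y|}$ is homogeneous, and its gauge satisfies $u(\eta^k)\asymp(n_1\cdots n_k)^{-1}$. By \eqref{sep} and Lemma \ref{L:Cantor}, $Z\hookrightarrow B$.

Let $x_1,\dots,x_q$ be a maximal subset of $A$ with mutual distances greater than $\delta/2$. Choose $k_0$ with $2\eta^{k_0}<\delta/8$ and $n_1\cdots n_{k_0}\ge q$, and choose distinct cylinders $Z_1,\dots,Z_q$ of length $k_0$. Lemma \ref{L:Cantor}, with $K=\eta^{k_0}$, embeds $Z_l$ into the ball $B(x_l,\delta/8)$ of $A$. These balls are at positive mutual distances. So the union $A'$ of the images is bilipschitz equivalent to $Z_1\cup\dots\cup Z_q$. It is $u$-regular, it embeds into $B$, and $d_H(A',A)<\delta$.

We have
\[
S_k(\eta)-k\log(2/c)\le\log(n_1\cdots n_k)\le\log\big(g(1)/g(\eta^k)\big).
\]
The gauges $u$ and $g$ change by bounded factors between $\eta^{k+1}$ and $\eta^k$. It follows that $\limsup_{r\to0}\alpha_{A'}(r)/\alpha_A(r)\le1$ and
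\[
e^{-\chi(A',A)}=\liminf_{r\to0}\frac{\alpha_{A'}(r)}{\alpha_A(r)}\ge\Theta(\eta)-\frac{\log(2/c)}{a\log(1/\eta)} .
\]
Thus $e^{-\kappa}\ge\limsup_{\eta\to0}\Theta(\eta)$. Together with Step 1, this proves the theorem.
\end{proof}

\section{The optimal bilipschitz constant}

\subsection{Proof of the upper bound}

We raise both metrics to the power $t$. Then $t=1$ and $s=1-\varepsilon$, where $\varepsilon$ is the original value of $(t-s)/t$. We must find an embedding with $L\le1536C^3/\varepsilon$. By a \emph{ball of level $k$} we mean a ball of radius $4^{-k}$.

\textbf{Step 1.} We parametrize $B$ by an interval, using a linear order as in \cite{KMZ}. Assign to each ball of level $k\ge0$ in $B$ a half-open interval whose length is its $\nu$-measure. Do this so that the intervals of each level partition $[0,1)$ and are nested as the balls are. Each $u\in[0,1)$ determines a decreasing sequence of balls, and so a point $\psi(u)\in B$.

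Let $D_k$ be the set of endpoints in $(0,1)$ of the intervals of level $k$, and let $D_k=\varnothing$ for $k\le0$. Then $D_k\subset D_{k+1}$, and the points of $D_k$ are at least $4^{-k}/C$ apart. For $u<v$ we have
\begin{equation}\label{psi}
d(\psi u,\psi v)\ge\frac{v-u}{4C},\qquad d(\psi u,\psi v)\le4^{-k}\ \text{ if }(u,v]\cap D_k=\varnothing .
\end{equation}
The first inequality holds because $d(\psi u,\psi v)\le4^{-k}$, with $k\ge0$, puts $u$ and $v$ in one interval of length at most $C4^{-k}$.

\textbf{Step 2.} Put $W_k=4^{-k}/(4C)$. A closed interval of length $2W_k$ contains at most one point of $D_k$. Choose $\ell\ge1$ with $6C/\varepsilon\le4^\ell<24C/\varepsilon$, and fix a depth $n$.

We place the balls of $A$ of levels $0,\dots,n$ by moving a cursor to the right. We start with the cursor at $0$ and process the ball $A$ of level $0$. A ball $\sigma$ of level $k$ is processed as follows, when the cursor is at $u$.
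\begin{enumerate}
\item If $(u,u+W_k]$ contains a point of $D_{k-\ell}$, move the cursor to that point. We call this a \emph{jump of level $k$}. In either case, let $u_\sigma$ be the position now reached.
\item If $k<n$, process the children of $\sigma$ one after another.
\item Advance the cursor by $W_{k+\ell}$. We call this the \emph{gap} of $\sigma$. Let $v_\sigma$ be the position now reached.
\end{enumerate}
By (1), the interval $(u_\sigma,u_\sigma+W_k]$ misses $D_{k-\ell}$. Distinct jumps land on distinct points.

We claim that $v_\sigma-u_\sigma\le W_k$, and we prove this by downward induction on $k$. The ball $\sigma$ contains at most $C4^{(1-\varepsilon)(i-k)}$ balls of level $i\ge k$. Since $1-4^{-\varepsilon}\ge3\varepsilon/4$, the gaps of $\sigma$ and its descendants have total length at most
\[
S=\sum_{i\ge k}C4^{(1-\varepsilon)(i-k)}W_{i+\ell}=\frac{C4^{-\ell}}{1-4^{-\varepsilon}}W_k\le\tfrac29W_k .
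\]
Consider a jump of level $i+\ell$, with $i>k$, made between $u_\sigma$ and $v_\sigma$. It lands on a point of $D_i\cap[u_{\sigma'},v_{\sigma'}]$, where $\sigma'\subset\sigma$ has level $i$. By the inductive hypothesis there is at most one such point for each $\sigma'$. So these jumps also have total length at most $S$. All other jumps between $u_\sigma$ and $v_\sigma$ have levels in $(k,k+\ell]$, and they land on $D_k$.

Suppose that $v_\sigma>u_\sigma+W_k$, and stop after the first move that passes $u_\sigma+W_k$. Each move has length at most $W_{k+1}$, so the cursor is still in $[u_\sigma,u_\sigma+2W_k]$. At most one jump has therefore landed on $D_k$. The distance travelled from $u_\sigma$ is at most $2S+W_{k+1}<W_k$, a contradiction. This proves the claim. In particular, the cursor stays in $[0,W_0]\subset[0,1)$.

\textbf{Step 3.} Define $f_nx=\psi(u_\sigma)$, where $\sigma$ is the ball of level $n$ containing $x$. Suppose that $4^{-k-1}<d(x,y)\le4^{-k}$ with $k<n$. Then $x$ and $y$ lie in different children of one ball $\sigma'$ of level $k$. Their two parameters lie in $[u_{\sigma'},u_{\sigma'}+W_k]$, and they differ by at least the gap $W_{k+1+\ell}$ of the earlier child. By \eqref{psi},
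\[
\frac{d(x,y)}{64C^24^\ell}\le d(f_nx,f_ny)\le4^{\ell-k}\le4^{\ell+1}d(x,y).
\]
Let $f$ be a cluster point of $(f_n)$ in the compact product space $B^A$. It satisfies the same inequalities for all $x,y$. So it is $L$-bilipschitz with $L=64C^24^\ell\le1536C^3/\varepsilon$. \qed

\subsection{Proof of the lower bound}

For any infinite words $\bu,\bv$, the spaces $A=[T(\bu)]_s$ and $B=[T(\bv)]_t$ satisfy the hypotheses with $C=3$, by \eqref{Nw}. Since $L\ge1$, we may assume that $s/(t-s)\ge216$. Let $Q=6^\ell$ be the largest power of $6$ with $Q\le s/(t-s)$. For $1\le q\le Q$, let $e_q$ be the least integer with $2^{e_q}\nmid q$. Then $\sum_qe_q\le2Q$. Take
\begin{align*}
\bu&=\bu(e_Q)\,\bu(e_{Q-1})\cdots\bu(e_1)\,222\cdots,\\
\bv&=\bu(\ell)\,\bv(e_Q)\,\bv(e_{Q-1})\cdots\bv(e_1)\,222\cdots .
\end{align*}
Put $R_q=6^{-(e_Q+\dots+e_{q+1})}$ for $0\le q\le Q$. Thus $R_Q=1$ and $R_0\ge6^{-2Q}$.

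Suppose that $f\colon A\to B$ is $L$-bilipschitz with $36L^t\le Q$. From now on, balls refer to the metrics $\rho_A=d^s$ and $\rho_B=d^t$. If $\rho_A(x,y)>r\ge R_0$, then
\[
\rho_B(fx,fy)>L^{-t}\,r\cdot r^{(t-s)/s}\ge\frac r{36L^t}\ge\frac rQ .
\]
So the images of distinct $r$-balls of $A$ never meet the same $(r/Q)$-ball of $B$.

Let $k(r)\ge1$ be the minimum, over the $r$-balls $\sigma$ of $A$, of the number of $(r/Q)$-balls that meet $f(\sigma)$. Counting inside an $R$-ball that attains $k(R)$, we get
\begin{equation}\label{k}
k(r)\,\frac{N_\bu(r)}{N_\bu(R)}\le k(R)\,\frac{N_\bv(r/Q)}{N_\bv(R/Q)}\qquad(R_0\le r\le R\le1).
\end{equation}

We show by downward induction that $k(R_q)\le q$. First, $k(R_Q)\le N_\bv(1/Q)=Q$. Assume that $k(R_q)\le q$ with $q\ge1$, and put $e=e_q$ and $r=2^{-e}R_q$. From $R_q$ to $r$, the two quotients in \eqref{k} are $2^e$ and $3^{e'}$ for some $e'\le e$. The number $q3^{e'}/2^e$ is not an integer, so
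\[
k(r)<q3^{e'}/2^e .
\]
From $r$ to $R_{q-1}$, the two quotients are $3^e$ and $6^e/3^{e'}$. Hence
\[
k(R_{q-1})\le k(r)\,2^e/3^{e'}<q,
\]
which completes the induction.

We arrive at $k(R_0)\le0$, which is impossible. Therefore $L^t>Q/36>s/(216(t-s))$. \qed

\begin{thebibliography}{99}

\bibitem{CP} D. Cooper and T. Pignataro, \emph{On the shape of Cantor sets}, J. Differential Geom. \textbf{28} (1988), 203--221.

\bibitem{DS} G. David and S. Semmes, \emph{Fractured Fractals and Broken Dreams}, Oxford University Press, 1997.

\bibitem{DWXX} J. Deng, Z.-Y. Wen, Y. Xiong and L.-F. Xi, \emph{Bilipschitz embedding of self-similar sets}, J. Anal. Math. \textbf{114} (2011), 63--97.

\bibitem{EG} S. Eriksson-Bique and M. Garg, \emph{On universal elements for doubling geodesic trees}, arXiv:2609.09110.

\bibitem{FM} K. J. Falconer and D. T. Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika \textbf{39} (1992), 223--233.

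\bibitem{Fr} J. M. Fraser, \emph{Assouad Dimension and Fractal Geometry}, Cambridge University Press, 2020.

\bibitem{KMZ} T. Keleti, A. M\'ath\'e and O. Zindulka, \emph{Hausdorff dimension of metric spaces and Lipschitz maps onto cubes}, Int. Math. Res. Not. (2014), 289--302.

\bibitem{LM} M. Llorente and P. Mattila, \emph{Lipschitz equivalence of subsets of self-conformal sets}, Nonlinearity \textbf{23} (2010), 875--882.

\bibitem{LLWX} F. L\"u, M.-L. Lou, Z.-Y. Wen and L.-F. Xi, \emph{Bilipschitz embedding of homogeneous fractals}, arXiv:1402.0080.

\bibitem{Lu} K. Luosto, \emph{Ultrametric spaces bi-Lipschitz embeddable in $\mathbb R^n$}, Fund. Math. \textbf{150} (1996), 25--42.

\bibitem{MaS} R. A. Mac\'{\i}as and C. Segovia, \emph{Lipschitz functions on spaces of homogeneous type}, Adv. Math. \textbf{33} (1979), 257--270.

\bibitem{MS} P. Mattila and P. Saaranen, \emph{Ahlfors--David regular sets and bilipschitz maps}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 487--502.

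\bibitem{Me} M. Mendel, \emph{Dvoretzky-type theorem for Ahlfors regular spaces}, arXiv:2106.11737.

\bibitem{XX} L.-F. Xi and Y. Xiong, \emph{Algebraic criteria for Lipschitz equivalence of dust-like self-similar sets}, J. London Math. Soc. \textbf{103} (2021), 760--780.

\end{thebibliography}
\end{document}
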